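# Endomorphisms of arbitrary Verma modules for rational Cherednik algebras at $t=0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellamy proved that the centre of a rational Cherednik algebra at $t=0$ surjects onto the endomorphism ring of one distinguished Verma module in each Calogero–Moser family. We prove surjectivity for *every* Verma module of a classical Weyl group. At equal parameters, this property characterises the classical types among irreducible finite Coxeter groups. For $G(\ell,1,n)$, under a condition that in type $B$ only excludes a zero transposition parameter, we also describe the endomorphism rings. They are reduced and Cohen–Macaulay, and their Hilbert series is a hook product.

## 1. Introduction

Let $(W,\mathfrak h)$ be a complex reflection group and $H=H_c$ its rational Cherednik algebra at $t=0$. Let $Z$ be its centre, $X=\operatorname{Spec}Z$, and $e\in\mathbb CW$ the trivial idempotent. We grade $H$ by $\deg\mathfrak h^*=1$ and $\deg\mathfrak h=-1$. For $p\in\mathfrak h^*$ and $\lambda\in\operatorname{Irr}W_p$, put
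$$\Delta(p,\lambda)=H\otimes_{\mathbb C[\mathfrak h^*]\rtimes W_p}\lambda,\qquad E(p,\lambda)=\operatorname{End}_H\Delta(p,\lambda).$$
We omit $p$ when $p=0$.

### Previous results

Bonnafé and Rouquier [BR] showed that each Calogero–Moser family $\Omega$ has a unique member $\lambda_\Omega$ of minimal $b$-invariant. Bellamy [Be, Theorems 1.2 and 4.1] proved that $e\Delta(p,\lambda_\Omega)$ is a cyclic $Z$-module and that $Z\to E(p,\lambda_\Omega)$ is surjective. He computed the Hilbert series of $E(\lambda_\Omega)$ and showed that it is a polynomial ring when $|\Omega|=1$.

This covers all $\lambda$ when $X$ is smooth, since all families are then singletons. Explicit descriptions in that case are given in [Be2, Hi]. When $X$ is singular, Bellamy's theorem and its twists by linear characters are the strongest surjectivity results I know. The work on cellular characters [BR, Bo, JL] concerns Verma modules over the generic point of $\mathfrak h/W$.

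For example, in type $B_{k(k+1)}$ with $c=1$ there is a family with $\binom{2k+1}{k}$ members [GM]. Bellamy's theorem and its twists reach at most four of them.

### New results

**Theorem A.** *For an irreducible finite Coxeter group $W$, the following are equivalent.*

1. *$W$ has type $A$, $B$ or $D$.*
2. *For every nowhere vanishing $c$, every $p$ and every $\lambda\in\operatorname{Irr}W_p$, the map $Z\to E(p,\lambda)$ is surjective.*
3. *For $c=1$, the map $Z\to E(p,\lambda)$ is surjective for every $p$ and $\lambda$.*

Surjectivity here cannot be deduced from cyclicity. In type $D_4$, the representation $\wedge^2\mathfrak h$ has fake degree $2q^4+2q^6+2q^8$, so $e\Delta(\wedge^2\mathfrak h)$ is not cyclic.

Now let $W=G(\ell,1,n)$ act on $\mathbb C^n$. Let $e_j$ ($j\in\mathbb Z/\ell$) be the primitive idempotents of the first factor $\mu_\ell$, with $e_0$ trivial and $x_1e_j=e_{j+1}x_1$. Following [Go], encode $c$ by $\theta\in\mathbb C^\ell$ through
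$$[y_1,x_1]=\sum_j\theta_je_j-\kappa e_0-\frac{\kappa}{\ell}\sum_r r,\qquad \kappa=\sum_j\theta_j. \tag{1}$$
Here $r$ runs over the conjugates of transpositions that move the first coordinate. Thus $\kappa$ is a nonzero multiple of the value of $c$ on transpositions.

Call $\theta$ **admissible** if $\kappa\ne0$ and no three of the numbers $(\theta_1+\dots+\theta_j)/\kappa$, $0\le j<\ell$, are congruent modulo $\mathbb Z$. In types $A$ and $B$ this just says $\kappa\ne0$.

For a word $\epsilon\in\{0,1\}^N$, let $\mathcal Y_\epsilon\subset\operatorname{Mat}_N\times\mathbb A^1$ be the closure of
$$\{(M,s): s\neq0,\ M\text{ upper triangular},\ M_{ii}=s\epsilon_i,\ M^2=sM\}. \tag{2}$$
Let $Y_\epsilon$ be its scheme-theoretic fibre at $s=0$.

**Theorem B.** *Let $W=G(\ell,1,n)$ and let $\theta$ be admissible.*

1. *For all $p$ and $\lambda$, the map $Z\to E(p,\lambda)$ is surjective, and $E(p,\lambda)$ is reduced and Cohen–Macaulay.*
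2. *For every $\ell$-multipartition $\lambda$ of $n$, the Hilbert series of $E(\lambda)$ is $\prod_{\square\in\lambda}(1-q^{\ell h(\square)})^{-1}$, where $h$ is the hook length.*
3. *For each family $\Omega$ there are integers $u,a\geq0$ and $1\le k_j\le N_j/2$ $(1\le j\le a)$ with the following property. The members $\lambda\in\Omega$ correspond bijectively to tuples of words $\epsilon^j\in\{0,1\}^{N_j}$ having $k_j$ ones, and*
$$\operatorname{Spec}E(\lambda)\cong\mathbb A^u\times Y_{\epsilon^1}\times\dots\times Y_{\epsilon^a}.$$
*The ring $E(\lambda)$ is polynomial exactly when each $\epsilon^j$ is $1\cdots10\cdots0$ or $0\cdots01\cdots1$.*

Section 2 proves the required facts about $\mathcal Y_\epsilon$. Section 3 proves Theorem B, Section 4 treats type $D$, and Section 5 gives the counterexamples needed for Theorem A. I do not classify the non-admissible parameters, or unequal parameters for the non-classical groups.

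### Reduction to $p=0$

By [Be, §5], following Bezrukavnikov and Etingof, modules over the completion of $H_c(W)$ at $p$ are equivalent to modules over the completion of $H_c(W_p)$ at $0$. The equivalence identifies the completed centres and sends $\Delta(p,\lambda)$ to $\Delta(\lambda)$. Hence:

**(R)** The ring $E(p,\lambda)$ for $W$ is isomorphic to the ring $E(\lambda)$ for $W_p$, and the images of the centres correspond.

Centres, Verma modules and their endomorphism rings take products of groups to tensor products.

## 2. The varieties $\mathcal Y_\epsilon$

Let $\epsilon$ have $k$ ones, and put $m=\min(k,N-k)$ and $d=k(N-k)$. Let $B$ be the upper triangular Borel subgroup, acting by conjugation.

When $s\ne0$, the equation $M^2=sM$ expresses the entries $M_{ij}$ with $\epsilon_i=\epsilon_j$ in terms of $s^{\pm1}$ and the $d$ entries with $i<j$ and $\epsilon_i\neq\epsilon_j$. The $B$-orbit of $s\operatorname{diag}(\epsilon)$ has dimension $d$. So the equations (2) define the smooth scheme $\mathbb C^\times\times\mathbb A^d$.

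Thus $\mathcal Y_\epsilon$ is an irreducible cone, and $Y_\epsilon$ has pure dimension $d$. The map $(M,s)\mapsto(M-s,-s)$ exchanges the letters $0$ and $1$ and is the identity at $s=0$. In particular, matrices in $Y_\epsilon$ have rank at most $m$.

### 2.1. Small codimension

**Lemma 1.** *The variety $\mathcal Y_\epsilon$ is smooth at every point of codimension at most one in $Y_\epsilon$. The morphism $s$ is smooth at the generic points of $Y_\epsilon$, and these points have rank $m$.*

*Proof.* By Melnikov [Me, §§1.3–1.4], the $B$-orbits of square-zero upper triangular matrices are indexed by diagrams of arcs with disjoint endpoints on $\{1,\dots,N\}$. A diagram with $r$ arcs is represented by $x=\sum_{\text{arcs }(i,j)}E_{ij}$, and
$$\dim Bx=r(N-r)-\operatorname{def}(x).$$
Here $\operatorname{def}(x)$ counts *defects*: crossings of two arcs, and pairs consisting of an arc and an isolated vertex beneath it. For $x\in Y_\epsilon$, the codimension of $Bx$ is therefore
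$$\delta(x)=(m-r)(N-m-r)+\operatorname{def}(x).$$
In particular, $\delta=0$ forces $r=m$.

We show by induction on $N$ that $\mathcal Y_\epsilon$ is smooth at $x$ if $\delta(x)\le1$, and that $s$ is smooth at $x$ if $\delta(x)=0$. There are two reductions.

*Removing an arc $(i,i+1)$.* Work on the open set $M_{i,i+1}\ne0$, which is nonempty only if $\epsilon_i\ne\epsilon_{i+1}$. Conjugation by a unique element $1+\sum_{j<i}u_jE_{ji}$ makes $M_{j,i+1}=0$ for $j<i$. Conjugation by a unique element $1+\sum_{j>i+1}u_jE_{i+1,j}$ then makes $M_{ij}=0$ for $j>i+1$.

The equation $M^2=sM$ now forces rows and columns $i,i+1$ to vanish outside their $2\times2$ block. So this open set is isomorphic over $\mathbb A^1$ to $\mathcal Y_{\epsilon'}\times\mathbb C^\times\times\mathbb A^{N-2}$, where $\epsilon'$ omits the two letters. Deleting the arc does not change $\delta$.

*Removing an end vertex.* Let $\epsilon'$ omit the last letter. We claim that $\mathcal Y_\epsilon\to\mathcal Y_{\epsilon'}$ is a vector bundle near any point of $Y_{\epsilon'}$ of rank $m(\epsilon')$. After exchanging the letters if necessary, the truncated matrix $M'$ has constant rank near that point, so its image and kernel are subbundles. For $s\neq0$, the new column ranges over one of these two subbundles, according to $\epsilon_N$. Taking closures proves the claim. The first letter is treated symmetrically.

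We may now assume that there is no arc $(i,i+1)$. If $r=0$, then $d\le1$, and $\mathcal Y_\epsilon$ is a linear space with $s$ as a coordinate.

Suppose $r>0$. Cut the diagram into blocks at the gaps not covered by an arc. Each vertex beneath a shortest arc of a block contributes a defect. Hence $\delta=\operatorname{def}=1$, $r=m$, and only one block has arcs. There are three cases.

- An end vertex is isolated. Delete it by the second reduction. This preserves $\delta$.
- No vertex is isolated. Then $N=2r$. Deleting the last vertex lowers both $r$ and $m$ by one, and the crossings of its arc become the defects at the new isolated vertex. Again the second reduction applies and preserves $\delta$.
- Otherwise the diagram is a single block containing an isolated vertex $v$, which accounts for the only defect. The shortest arc is then $(v-1,v+1)$, and no arc crosses or covers it. Thus $N=3$ and $x=E_{13}$. Up to exchanging letters, $\mathcal Y_\epsilon$ is linear or is the quadric $\mathcal Y_{010}=\{M_{12}M_{23}=sM_{13}\}$. It is smooth at $x$. ∎

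### 2.2. Frobenius splitting

We use three theorems on complex varieties.

- **(S1)** A reduced scheme whose reductions modulo almost all primes are Frobenius split has Du Bois singularities [S1, Theorem 6.1].
- **(S2)** Du Bois schemes are seminormal [S2, §4]. Hence a finite bijective morphism from a reduced scheme to a Du Bois scheme is an isomorphism.
- **(S3)** If a Cartier divisor on a reduced scheme is Du Bois and has smooth complement, then the scheme has rational singularities, and so is Cohen–Macaulay [S2, Theorem 5.1].

Fix $1\le k\le N/2$. Let $O^\circ$ be the orbit of square-zero matrices of rank $k$. Its closure $O$ is normal [KP]. Let $G=SL_N$, and let $P$ be the parabolic subgroup with blocks $(k,N-2k,k)$. Then $O^\circ=G\times_PGL_k$, where $GL_k$ sits in the upper right corner.

Let $L$ be the space of matrices supported in that corner whose corner block $b$ is upper triangular. Let $L^\circ=\{\det b\ne0\}$.

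By the Bruhat decomposition, the $B$-orbits in $O^\circ$ are the sets $Bv_1\cdot(B_kv_2B_k)$. Here $v_1$ is a minimal coset representative for $P$, $v_2\in S_k$, and $B_k\subset GL_k$ is the standard Borel subgroup. Since the lengths of $v_1$ and $v_2$ add, this orbit equals $Bv_1v_2B\cdot L^\circ$. Therefore
$$\text{every }B\text{-orbit in }O^\circ\text{ has closure }\overline{BvB}\cdot L\text{ for some }v\in S_N. \tag{3}$$

If $N=2k$, the stabiliser in $G$ of a point of $O^\circ$ has two components, so $\pi_1(O^\circ)=\mathbb Z/2$. The universal cover is
$$G\times_P\{(b,w):w^2=\det b\ne0\},$$
where $P$ multiplies $w$ by the determinant of its first block. Let $\widetilde O$ be the normalisation of $O$ in this cover. Put $\widetilde L=\{(b,w)\in L\times\mathbb C:w^2=\det b\}$.

**Lemma 2.** *Any reduced union of closures of $B$-orbits in $O^\circ$ is Du Bois. If $N=2k$, so is its reduced preimage in $\widetilde O$.*

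Frobenius splitting was applied to the related two-column Springer fibre components by Perrin and Smirnov [PS].

*Proof.* Work in large characteristic $p$. A splitting of a $B$-variety $V$ is *canonical* if it is torus-invariant and its translate by each simple root element $x_\alpha(t)$ is polynomial of degree less than $p$ in $t$. By Mathieu's theorem [BK, Proposition 4.1.17], a canonical splitting induces a splitting of $G\times_BV$ compatible with every $\overline{BvB}\times_BV$.

Let $f_j$ be the upper right $j\times j$ minor of $b\in L$, and put $f=f_1\cdots f_k$. For a diagonal term order, the initial monomial of $f$ is the product of all coordinates on $L$. Hence
$$\varphi(g)=\operatorname{Tr}(f^{p-1}g)$$
is a torus-invariant splitting of $L$, where $\operatorname{Tr}$ is the Cartier trace.

A simple root subgroup acts on $L$ trivially, by one adjacent row operation, or by one adjacent column operation. It preserves the volume form and changes at most one $f_j$, linearly in $t$. So $\varphi$ is canonical.

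The unique extension of $\varphi$ to the function field of $\widetilde L$ is
$$g+hw\longmapsto\varphi(g)+w\operatorname{Tr}\big(f^{p-1}f_k^{-(p-1)/2}h\big).$$
It preserves regular functions, and it is canonical for the same reason.

The proper maps $G\times_BL\to O$ and $G\times_B\widetilde L\to\widetilde O$ have normal targets. Their general fibres are connected, being homogeneous under the centraliser of a matrix in $GL_N$. So they push the structure sheaf forward to the structure sheaf, in characteristic zero and hence for large $p$.

The splittings therefore descend, compatibly with the images of compatibly split subvarieties [BK, Lemma 1.1.8], and with unions of these images. Now apply (3) and (S1). ∎

### 2.3. Normalisation

The next proof adapts Brion's induction on minimal parabolic subgroups [Br]. Let $\widehat G=GL_N\times\mathbb C^\times$ act on $\{(M,s):M^2=sM\}$ by conjugation and scaling. Let $\widehat B$ be its standard Borel subgroup.

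There are finitely many $\widehat B$-orbits. For $s=0$ this was shown above, and for $s\neq0$ it holds because the spaces $GL_N/(GL_k\times GL_{N-k})$ are symmetric.

Stabilisers of points in standard parabolic subgroups of $\widehat G$ are connected. For $s\ne0$, they are unit groups of algebras. For $s=0$, scaling preserves each of the finitely many $B$-orbits, so they are extensions of $\mathbb C^\times$ by such unit groups.

**Lemma 3.** *For every $\widehat B$-orbit closure $V$, the normalisation $\nu:V^\nu\to V$ is bijective.*

*Proof.* Choose a counterexample $V$ of maximal dimension. Choose an orbit $S\subset V$ of maximal dimension whose points have at least two preimages. Then $\overline S\ne V$.

We first show that $\overline S$ is $\widehat G$-stable. Suppose that a minimal parabolic subgroup $Q\supset\widehat B$ does not preserve it. Then the dense orbit $S'$ in $QS$ has dimension greater than $\dim S$.

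If $QV=V$, then $Q$ acts on $V^\nu$, and $S'$ contradicts the choice of $S$. So $QV\ne V$. The proper map $Q\times_{\widehat B}V^\nu\to QV$ is then generically finite. Its degree is the index of the $\widehat B$-stabiliser in the $Q$-stabiliser of a general point of $V$, which is one by connectedness.

By maximality of $V$, the normalisation of $QV$ is bijective. Zariski's main theorem shows that the fibre $\Phi$ of our map over $x\in S$ is connected.

The projection $\Phi\to Q/\widehat B=\mathbb P^1$ is finite, with fibre $\nu^{-1}(g^{-1}x)$ over $g\widehat B$. For general $g$ we have $g^{-1}x\in S'$, so this fibre has at most one point. Hence $\Phi_{\rm red}$ is a point or maps isomorphically to $\mathbb P^1$. This contradicts $|\nu^{-1}(x)|\ge2$.

So $\overline S$ is $\widehat G$-stable. Since $\overline S\neq V$, it is the variety of square-zero matrices of rank at most some $r$. Consider the one-parameter subgroup
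$$(M,s)\mapsto t^2(g_tMg_t^{-1},s),\qquad g_t=\operatorname{diag}(tI_r,I_{N-2r},t^{-1}I_r).$$
It contracts $V$ onto the lower left corner $F=\operatorname{Mat}_r\subset\overline S$.

The domain $\mathbb C[V^\nu]$ is therefore nonnegatively graded. Its degree zero part is a domain, so the fixed locus $\nu^{-1}(F)$ is irreducible. Since $\widehat BF$ is dense in $\overline S$, the set $S\cap F$ is nonempty and open in $F$. Thus $\nu^{-1}(S\cap F)$ is irreducible.

On the other hand, connectedness of stabilisers makes $\nu^{-1}(S)$ a disjoint union of at least two copies of $S$. This is a contradiction. ∎

**Proposition 4.** *The variety $\mathcal Y_\epsilon$ has rational singularities, and $Y_\epsilon$ is reduced and Cohen–Macaulay. The scheme $Y_\epsilon$ is smooth exactly when $\epsilon$ is $1^k0^{N-k}$ or $0^{N-k}1^k$, in which case it is an affine space.*

*Proof.* We may assume $1\le k\le N/2$. Let $Y'$ be the divisor $s=0$ in $\mathcal Y_\epsilon^\nu$. It has no embedded components, and it is generically reduced by Lemma 1. So it is reduced.

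The map $Y'\to(Y_\epsilon)_{\rm red}$ is finite and bijective by Lemma 3. Its target is Du Bois by Lemmas 1 and 2, so it is an isomorphism by (S2). Hence $\mathbb C[\mathcal Y_\epsilon]\to\mathbb C[\mathcal Y_\epsilon^\nu]/(s)$ is surjective.

By the graded Nakayama lemma, $\mathcal Y_\epsilon=\mathcal Y_\epsilon^\nu$. Thus $Y_\epsilon=Y'$ is reduced and Du Bois, and (S3) gives the first assertion.

For the two stated words, $\mathcal Y_\epsilon$ is linear. Conversely, if $Y_\epsilon$ is smooth, then the cone $\mathcal Y_\epsilon$ is smooth at its vertex, hence linear. Any other word has a subsequence $010$ or $101$. Setting the off-diagonal entries outside that $3\times3$ submatrix to zero gives, for $s\ne0$, a nonlinear quadric. So $\mathcal Y_\epsilon$ is not linear for such a word. ∎

## 3. Proof of Theorem B

Parabolic subgroups of $G(\ell,1,n)$ are conjugate to products of symmetric groups and one $G(\ell,1,n')$, the latter with the same $\theta$. By (R), it suffices to treat $p=0$.

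### 3.1. A local model

Regard $\theta$ as a linear form on the root lattice of the cyclic quiver with $\ell$ vertices. Let $\delta$ now denote the minimal imaginary root, so that $\theta\cdot\delta=\kappa$. Choose $\eta$ with $\eta\cdot\delta=0$ and $\eta\cdot\beta\neq0$ for all real roots $\beta$.

Let $\mathbf H$ be the Cherednik algebra over $R=\mathbb C[s]$ with parameter $\theta+s\eta$. Let $\mathbf Z$ be its centre and $\mathbf X=\operatorname{Spec}\mathbf Z$. This is a normal variety, flat over $R$, whose fibres are the Calogero–Moser spaces [EG, BR].

Attach a vertex $\infty$ to vertex $0$ by one arrow. Let $\mathbb V$ be the representation space of the doubled quiver with dimension vector $\alpha=(1,n\delta)$. Let $\mu$ be the moment map for $G=GL_n^\ell$. Then there is a $\mathbb C^\times$-equivariant isomorphism over $\mathbb A^1$,
$$\mathbf X\cong\{(z,s):\mu(z)=\theta+s\eta\}/\!/G. \tag{4}$$

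For fixed $s$, this is the isomorphism of [EG, §11] and [Ma]; see also [Go, §3]. It sends a module isomorphic to $\mathbb CW$ to its $G(\ell,1,n-1)$-invariants, equipped with $x_1$ and $y_1$. On that space, (1) reads $[y_1,x_1]+n\kappa e=\sum\theta_je_j$, which is the moment map equation.

To obtain (4), apply the same construction to $\mathbf He$. It is locally free off codimension two, so we get an equivariant morphism, which extends by normality. The target is flat over $R$ with reduced fibres [GG, §3]. A fibrewise isomorphism of flat families is an isomorphism.

**Lemma 5.** *Let $x\in X$ be a fixed point. There are a symplectic space $U$ and integers $1\le k_j\le N_j/2$ $(1\le j\le a)$ such that the analytic germ $(\mathbf X,x)$ is isomorphic, over the $s$-line, to the germ at the origin of*
$$U\times\{(M_1,\dots,M_a,s):M_j\in\operatorname{Mat}_{N_j},\ M_j^2=sM_j,\ \operatorname{tr}M_j=k_js,\ \operatorname{rk}M_j\le k_j\}.$$
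*After a positive rescaling, the grading comes from a cocharacter of $Sp(U)\times\prod GL_{N_j}$. Its weights on $U$ are nonzero, and its weights on each $\mathbb C^{N_j}$ are distinct.*

*Proof.* We follow Crawley-Boevey's slice argument [CB2, §4], keeping track of $s$ and the grading.

Let $z$ be a semisimple representation over $x$, and let $K\subset G$ be its stabiliser. Its stabiliser $K'\subset G\times\mathbb C^\times$ is a connected reductive extension of $\mathbb C^\times$ by $K$. Choose a $K'$-stable decomposition
$$\mathbb V=\mathfrak gz\oplus \mathbb W\oplus C,$$
where $(\mathfrak gz)^\perp=\mathfrak gz\oplus\mathbb W$ and $C$ is isotropic and orthogonal to $\mathbb W$.

Restrict (4) to the Luna slice $z+\mathbb W+C$. Since $d\mu_z:C\to\mathfrak k^\perp$ is an isomorphism, the equations in the directions $\mathfrak k^\perp$ eliminate the $C$-coordinate, étale locally and equivariantly. The remaining equation is exactly
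$$\mu_K(v)=s\eta|_{\mathfrak k},\qquad v\in\mathbb W.$$
Indeed, $\mathfrak kz=0$, and $C$ is $K$-stable, isotropic and orthogonal to $\mathbb W$.

Write $z=S_\infty\oplus\bigoplus_{j=1}^aS_j^{\oplus k_j}$ with distinct simple summands, where $S_\infty$ is the one meeting $\infty$. Then $K=\prod GL_{k_j}$ and $\mathbb W=\operatorname{Ext}^1(z,z)$. For $\beta_j=\dim S_j$, we have [CB2]
$$\dim\operatorname{Ext}^1(S_i,S_j)=2\delta_{ij}-(\beta_i,\beta_j).$$

For $j\neq\infty$, the vector $\beta_j$ is a positive root with $\theta\cdot\beta_j=0$ [CB1]. It is real because $\kappa\ne0$. Such roots correspond to congruent pairs in the definition of admissibility, so any two are equal or orthogonal.

Since Ext dimensions are nonnegative, the $\beta_j$ are pairwise orthogonal, and $\operatorname{Ext}^1(S_i,S_j)=0$ for $i,j\ne\infty$. Moreover,
$$N_j:=\dim\operatorname{Ext}^1(S_\infty,S_j)=2k_j-(\alpha,\beta_j)=2k_j+(\beta_j)_0\ge2k_j.$$

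Thus $\mathbb W=U\oplus\bigoplus_jT^*\operatorname{Hom}(\mathbb C^{k_j},\mathbb C^{N_j})$. As $\eta\cdot\beta_j\ne0$, the equations can be rescaled to $Q_jP_j=sI_{k_j}$. The $K$-invariants are generated by $s$, the coordinates on $U$, and the entries of $M_j=P_jQ_j$. This gives the stated variety.

A positive power of the grading action lifts to a central cocharacter of $K'$. It acts on $\mathbb W$ through $Sp(U)\times\prod GL_{N_j}$. A zero weight on $U$, or a repeated weight on $\mathbb C^{N_j}$, would give a line of fixed points at $s=0$. This is impossible because $X$ has finitely many fixed points. ∎

### 3.2. The image of the centre

Let $\boldsymbol\Delta=R[\mathfrak h]\otimes\lambda$ be the Verma module of $\mathbf H$. Let $\mathbf A$ be the image of $\mathbf Z$ in its endomorphism ring. Endomorphisms of negative degree vanish, and those of degree zero lie in $R$. So
$$\mathbf A=\bigoplus_{i\ge0}\mathbf A_i,\qquad\mathbf A_0=R,$$
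with each $\mathbf A_i$ finite and free over $R$. The ring $\mathbf A$ is a finite torsion-free extension of $R[\mathfrak h]^W$.

The ideal $(s,\mathbf A_{>0})$ defines the fixed point $x$ attached to the family $\Omega$ of $\lambda$. The completion $\widehat{\mathbf A}$ at $x$ has dimension $n+1$ and no $s$-torsion. Its degree zero part is $\mathbb C[[s]]$.

Apply Lemma 5, ordering the bases so that entries above the diagonal have positive degree. Write $\dim U=2u$. Then $U$ has $u$ coordinates of positive degree, and comparing dimensions gives $n=u+\sum k_j(N_j-k_j)$.

In $\widehat{\mathbf A}$, all coordinates of negative degree vanish. Each diagonal entry $b$ of $M_j$ lies in $\mathbb C[[s]]$ and satisfies $b(b-s)=0$. So the diagonal of $M_j$ is $s\epsilon^j$ for a word $\epsilon^j$ with $k_j$ ones.

Since it has no $s$-torsion, $\widehat{\mathbf A}$ is a quotient of the completed local ring at the origin of
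$$\mathcal Y=\mathbb A^u\times(\mathcal Y_{\epsilon^1}\times_{\mathbb A^1}\dots\times_{\mathbb A^1}\mathcal Y_{\epsilon^a}).$$
This cone is flat over $\mathbb A^1$ and integral over $s\ne0$, so it is integral. It has dimension $n+1$. Its completion at the vertex is therefore a domain of dimension $n+1$, and we conclude that
$$\widehat{\mathbf A}\cong\widehat{\mathcal O}_{\mathcal Y,0}. \tag{5}$$
Reducing modulo $s$ and taking the sum of the weight spaces gives
$$\operatorname{Spec}\mathbf A/(s)\cong\mathbb A^u\times\prod_jY_{\epsilon^j}. \tag{6}$$
This scheme is reduced and Cohen–Macaulay by Proposition 4.

### 3.3. Surjectivity

The module $e\boldsymbol\Delta$ is free over $R[\mathfrak h]^W$, so it is maximal Cohen–Macaulay over the domain $\mathbf A$. Choose $s_0$ such that $\theta+s_0\eta$ is orthogonal to no root. That fibre of $\mathbf X$ is smooth, so the specialisation of $e\boldsymbol\Delta$ at $s_0$ is cyclic by [Be]. Hence $e\boldsymbol\Delta$ has rank one over $\mathbf A$.

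A point of codimension at most one in (6) maps to a generic point of all but at most one of the factors $Y_{\epsilon^j}$. By Lemma 1, $\mathcal Y$ is regular at that point. A maximal Cohen–Macaulay module over a regular local ring is free.

Put $\overline A=\widehat{\mathbf A}/(s)$, and let $F$ be the completion of $e\Delta(\lambda)$. By (5) and the preceding paragraph, $F$ is invertible on an open set $V\subset\operatorname{Spec}\overline A$ whose complement has codimension at least two. Since $F$ is maximal Cohen–Macaulay and $\overline A$ is Cohen–Macaulay,
$$\overline A\longrightarrow\operatorname{End}_{\overline A}F\hookrightarrow\Gamma(V,\mathcal O)=\overline A.$$
The composite is the identity, so the first map is an isomorphism.

Completion detects isomorphisms of finitely generated graded modules. Therefore the composite
$$\mathbf A/(s)\longrightarrow E(\lambda)\longrightarrow\operatorname{End}_Z(e\Delta(\lambda))$$
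is an isomorphism. The second map is injective, because $e\Delta(\lambda)$ spans $\mathbb C(\mathfrak h)\otimes\lambda$ over $\mathbb C(\mathfrak h)$. Thus $E(\lambda)=\mathbf A/(s)$, which proves part 1.

The same argument at $s_0$ identifies $\mathbf A/(s-s_0)$ with the endomorphism ring at that parameter. Since each $\mathbf A_i$ is free, the two Hilbert series agree. At $s_0$, the series is that of $(\mathbb C[\mathfrak h]\otimes\lambda)^W$, shifted to start in degree zero [Be, Theorem 4.1]. The hook formula for fake degrees [St] gives part 2.

Finally, the fixed locus of $\mathbf X$ is the union of the sections defined by the ideals $\mathbf A_{>0}$, one for each $\lambda$. These sections are distinct at $s_0$, and those through $x$ are indexed by $\Omega$. In the local model, the fixed curves are the lines $M_j=s\operatorname{diag}(\epsilon^j)$. This gives the bijection in part 3. The rest of part 3 follows from (6) and Proposition 4. ∎

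## 4. Type $D$

**Proposition 6.** *For $W=W(D_n)$, $c\ne0$ and every $\lambda$, the map $Z\to E(\lambda)$ is surjective and $E(\lambda)$ is reduced.*

*Proof.* Let $H_B$ be the algebra of type $B_n$ with parameter zero on sign changes, and let $\sigma$ be a sign change. Then $H_B=H_D\rtimes\langle\sigma\rangle$, and the Satake isomorphism gives $Z_B=Z_D^\sigma$. Write $\pi:X_D\to X_B$ for the quotient map.

If $\operatorname{Ind}\lambda$ is irreducible, every endomorphism of $\Delta_D(\lambda)$ extends to $\Delta_B(\operatorname{Ind}\lambda)=H_B\otimes_{H_D}\Delta_D(\lambda)$. Both assertions then follow from Theorem B.

Otherwise $\lambda$ extends to $W(B_n)$, and the two Verma modules have the same underlying space. Write $E_D$ and $E_B$ for their endomorphism rings, so that $E_B=E_D^\sigma$. Let $A\subset E_D$ be the image of $Z_D$. By Theorem B, $A\supset E_B$.

The central element $\varpi=x_1\cdots x_n$ is $\sigma$-anti-invariant and acts injectively. Hence
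$$E_D[\varpi^{-2}]=E_B[\varpi^{-2}]\oplus\varpi E_B[\varpi^{-2}].$$
This is an étale extension of a reduced commutative ring, so $E_D$ is commutative and reduced. Also, $\operatorname{Spec}A$ is $\sigma$-stable and surjects onto $\operatorname{Spec}E_B$. So it is the reduced preimage of $\operatorname{Spec}E_B$ under $\pi$.

*Step 1: $\operatorname{Spec}A$ is Du Bois.* The vertex $\tilde x$ of $\operatorname{Spec}A$ is $\sigma$-fixed. The involution $\sigma$ is nontrivial and preserves the symplectic form on the smooth locus of the normal variety $X_D$. So its fixed locus has codimension at least two. By purity of the branch locus, $\pi$ is étale over the smooth locus of $X_B$. In particular, $x=\pi(\tilde x)$ is singular.

Here $\theta=(\kappa,0)$, and the only positive root orthogonal to $\theta$ is the simple root at vertex $1$. The proof of Lemma 5 thus gives $(X_B,x)\cong(U\times O,0)$ with $N=2k\geq2$.

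The normal germ $(X_D,\tilde x)$ defines a connected double cover of $U\times O^\circ$ near the origin. This space is a cone with fundamental group $\mathbb Z/2$. Hence $(X_D,\tilde x)\cong(U\times\widetilde O,0)$.

The isomorphism respects weights, because the grading derivation lifts uniquely to the cover. Taking weight spaces in completions gives
$$\operatorname{Spec}A\cong\mathbb A^u\times\widetilde Y_\epsilon\quad\text{over}\quad\operatorname{Spec}E_B=\mathbb A^u\times Y_\epsilon,$$
where $\widetilde Y_\epsilon$ is the reduced preimage of $Y_\epsilon$ in $\widetilde O$. This is Du Bois by Lemma 2.

*Step 2: $\operatorname{Spec}E_D\to\operatorname{Spec}A$ is bijective.* This map is finite and surjective. The fibres of $\operatorname{Spec}E_D\to\operatorname{Spec}E_B$ are $\sigma$-orbits. Over a point of rank $k$, the scheme $\operatorname{Spec}A$ already has two points, so the map is bijective there.

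Let $y\in\operatorname{Spec}E_B$ have rank less than $k$, and suppose that it has two preimages in $\operatorname{Spec}E_D$. Then the quotient by $\sigma$ is étale over $y$. Every formal arc centred at $y$ therefore lifts to $\operatorname{Spec}E_D$, and hence to $\mathbb A^u\times\widetilde O$.

By (3), we can write $y=(y',g\cdot b)$ with $b\in L$, $\det b=0$ and $g\cdot L\subset Y_\epsilon$. Replace the zero diagonal entries of the block $b$ by positive powers of $t$ whose exponents have odd sum, obtaining $b(t)$. A lift of the arc $(y',g\cdot b(t))$ would give a square root of $\det b(t)$ in $\mathbb C((t))$. No such root exists, so $y$ has only one preimage.

By (S2), the two steps give $A=E_D$. ∎

Parabolic subgroups in type $D$ are products of groups of types $A$ and $D$. So Theorem B, Proposition 6 and (R) prove $1\Rightarrow2$ in Theorem A. The implication $2\Rightarrow3$ is immediate.

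## 5. The non-classical groups

Every non-classical irreducible finite Coxeter group has a parabolic subgroup of type $I_2(m)$ with $m\ge5$, of type $F_4$, or of type $E_6$. By (R), it suffices to disprove surjectivity for these groups, with $c=1$ and $p=0$.

Use the relation $[y,x]=\frac12\sum_r\alpha_r(y)x(\alpha_r^\vee)r$, summed over reflections. After inverting the roots, the Dunkl isomorphism [EG, §4] identifies $H$ with $\mathbb C[\mathfrak h^{\rm reg}\times\mathfrak h^*]\rtimes W$. The linear functions on $\mathfrak h^*$ become the elements $y+\frac12\sum_r\alpha_r(y)\alpha_r^{-1}r$. They act on $\mathbb C(\mathfrak h)\otimes\lambda$ by the commuting *Gaudin operators*
$$D_y=\frac12\sum_r\frac{\alpha_r(y)}{\alpha_r}\otimes r.$$

Thus $E(\lambda)$ consists of the equivariant polynomial maps $\mathfrak h\to\operatorname{End}\lambda$ commuting with all $D_y$. The centre acts by polynomials in the $D_y$ with coefficients in $\mathbb C[\mathfrak h^{\rm reg}]$.

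### 5.1. Dihedral groups

Let $m\ge5$ and $\zeta=e^{2\pi i/m}$. Choose coordinates in which the reflections are $r_j(u,v)=(\zeta^jv,\zeta^{-j}u)$. Take the irreducible representation
$$\lambda(r_j)=\begin{pmatrix}0&\zeta^{2j}\\\zeta^{-2j}&0\end{pmatrix},\qquad\text{and put}\qquad J=\begin{pmatrix}0&v^{m-4}\\u^{m-4}&0\end{pmatrix}.$$
As in [Bo], we use the identity
$$\sum_j\frac{\zeta^{jk}}{u-\zeta^jv}=\frac{mu^{k-1}v^{m-k}}{u^m-v^m}\qquad(1\le k\le m).$$
It shows that the two Gaudin operators are constant multiples of $uv^2J/(u^m-v^m)$ and $u^2vJ/(u^m-v^m)$.

The map $J$ is equivariant, so $J\in E(\lambda)$. At the regular point $(1,0)$ both Gaudin operators vanish, so the centre acts there by scalars. But $J(1,0)$ is not scalar. Hence $J$ is not in the image of $Z$.

### 5.2. Relations among multiplicities

Let $\mathbb K$ be an algebraic closure of $\mathbb C(\mathfrak h)$. Let $m_\xi(\lambda)$ be the multiplicity of a joint eigenvalue $\xi$ of the $D_y$ on $\mathbb K\otimes\lambda$, extended additively to virtual characters. These are the cellular multiplicities of [BR].

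For real $y$, the operator $D_y$ is symmetric at all real regular points. It is therefore diagonalisable over $\mathbb K$. By Galois descent,
$$\mathbb K\otimes_{\mathbb C[\mathfrak h]^W}E(\lambda)\cong\prod_\xi\operatorname{Mat}_{m_\xi(\lambda)}(\mathbb K),\qquad\sum_\xi m_\xi(\lambda)=\dim\lambda.$$
So $E(\lambda)$ is noncommutative as soon as some $m_\xi(\lambda)\geq2$.

Call a representation *balanced* if $\sum_rr$ acts on it by zero. For dual bases, $\sum_ix_iD_{y_i}=\frac12\sum_rr$. Hence an eigenvalue that occurs in a balanced representation occurs only in balanced irreducible representations.

The representations $\rho$ in the next lemma afford the one-$W$-type, or rigid, modules of [Ci, BT].

**Lemma 7.** *Let $W'\neq1$ be a parabolic subgroup, and let $V'\subset\mathfrak h^*$ be the span of its roots. Suppose that $\rho$ and $V'\otimes\rho$ are balanced for $W'$. Put*
$$\Psi(W',\rho)=\operatorname{Ind}_{W'}^W\sum_i(-1)^i\wedge^iV'\otimes\rho.$$
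*Then $m_\xi(\Psi(W',\rho))=0$ for every $\xi$.*

*Proof.* The hypothesis gives $\sum_r(1-r)\otimes r=0$ on $V'\otimes\rho$. Equivalently, $\sum_r\alpha_r(y)\alpha_r^\vee\otimes rv=0$ for all $y\in\mathfrak h$ and $v\in\rho$.

Consider the Koszul complex $(\mathbb C[\mathfrak h]\otimes\wedge^\bullet V'\otimes\rho,\partial)$, whose terms are Verma modules for $W'$. Since $r$ fixes the contraction $\iota_{\alpha_r^\vee}\omega$,
$$y\,\partial(1\otimes\omega\otimes v)=\tfrac12\sum_r\alpha_r(y)\,\iota_{\alpha_r^\vee}\omega\otimes rv=0.$$
So $\partial$ is $H(W')$-linear.

For $p$ with $W_p=W'$, the equivalence behind (R) gives a complex with terms $\Delta(p,\wedge^iV'\otimes\rho)$, exact in positive degrees. The alternating sum of their ranks is zero, so the complex is exact over $\mathbb C(\mathfrak h)$. For each $y$, the product of the characteristic polynomials of $D_y$ over even $i$ thus equals the product over odd $i$.

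The modules induced from $\mathbb C[\mathfrak h^*]\rtimes W'$ are defined for all $p\in(\mathfrak h^*)^{W'}$, and these characteristic polynomials depend polynomially on $p$. So the identity persists at $p=0$, where the modules are $\Delta(\operatorname{Ind}(\wedge^iV'\otimes\rho))$. Choosing $y$ to separate the finitely many joint eigenvalues finishes the proof. ∎

The coefficient of an irreducible character $\chi$ in $\Psi(W',\rho)$ is
$$\frac1{|W'|}\sum_{w\in W'}\rho(w)\det(1-w|_{V'})\chi(w). \tag{7}$$
We use the standard character tables [GP]. Below, $\equiv$ means equality modulo non-balanced irreducible characters.

### 5.3. Type $F_4$

Let $\chi_1,\chi_2$ be the linear characters other than the trivial and sign characters. Let $\tau$ be the four-dimensional irreducible representation of the quotient $S_3\times S_3$. Put $\phi_9=S^2\mathfrak h-1$. The balanced irreducibles are $\chi_i$, $\chi_i\mathfrak h$ and $\chi_i\phi_9$ for $i=1,2$, together with
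$$\tau,\quad\phi_6=\wedge^2\mathfrak h,\quad\phi_6'=\chi_1\phi_6,\quad\phi_{12},\quad\phi_{16}=\tau\otimes\mathfrak h.$$
Since $\tau\otimes\phi_6=\phi_6+\phi_6'+\phi_{12}$,
$$\Psi(F_4,\tau)=2\tau-2\phi_{16}+\phi_6+\phi_6'+\phi_{12}.$$

Next take $W'=B_2$ and $\rho=\chi_1|_{W'}$. Then (7) equals $(\chi(w^2)-\chi(w))/2$, where $w$ is a Coxeter element of $B_2$. Its eigenvalues on $\mathfrak h$ are $i,-i,1,1$. Also $\chi_i(w)=-1$, $\tau(w)=0$ and $\tau(w^2)=4$. This gives
$$\Psi(B_2,\rho)\equiv2\tau-2\phi_6-2\phi_{12}+(\chi_1+\chi_2)(1+\mathfrak h+\phi_9).$$

Choose $\xi$ with $m_\xi(\tau)\ge1$, and apply Lemma 7. The second relation gives $m_\xi(\phi_6)+m_\xi(\phi_{12})\ge1$. The first then gives $2m_\xi(\phi_{16})\ge3$. Hence $E(\phi_{16})$ is noncommutative.

### 5.4. Type $E_6$

There are five balanced irreducibles, which we label by their degrees. We need the following values.

| | $3A_2$ | $E_6(a_2)$ | $E_6(a_1)$ | $E_6$ | $4A_1$ | $D_4(a_1)$ | $D_4$ |
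|---|---|---|---|---|---|---|---|
| $\phi_{10}$ | 1 | −3 | 1 | −1 | −6 | 2 | 0 |
| $\phi_{20}$ | −7 | 1 | −1 | 1 | 4 | 4 | −2 |
| $\phi_{60}$ | −3 | −3 | 0 | 1 | 12 | 4 | 0 |
| $\phi_{80}$ | −10 | 2 | −1 | 0 | −16 | 0 | 2 |
| $\phi_{90}$ | 9 | −3 | 0 | −1 | −6 | 2 | 0 |

Since $\mathfrak h\otimes\phi_{10}=\phi_{60}$, Lemma 7 applies to $(E_6,\phi_{10})$. Only the first four classes contribute to (7), as $\phi_{10}$ vanishes on the remaining elliptic class $A_5+A_1$. Their weights are $\frac1{24},-\frac18,\frac13,-\frac14$. Hence
$$\Psi(E_6,\phi_{10})\equiv\phi_{10}+\phi_{90}-\phi_{20}-\phi_{80}.$$

Let $\rho$ be the two-dimensional irreducible representation of $W(D_4)$. Both $\rho$ and $V'\otimes\rho$ are irreducible and have trace zero on reflections, so the lemma applies again. The last three classes contribute, with weights $\frac16,\frac12,-\frac23$. Hence
$$\Psi(D_4,\rho)\equiv4(\phi_{20}+\phi_{60}-\phi_{80}).$$

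For every $\xi$ occurring in $\phi_{20}$, we obtain
$$m_\xi(\phi_{10})+m_\xi(\phi_{90})=2m_\xi(\phi_{20})+m_\xi(\phi_{60}).$$
If $m_\xi(\phi_{90})\le1$ for all $\xi$, this forces $m_\xi(\phi_{10})\ge m_\xi(\phi_{20})$ for all $\xi$. Summing over $\xi$ gives $10\ge20$, which is false. Hence $E(\phi_{90})$ is noncommutative.

This proves $3\Rightarrow1$ and completes the proof of Theorem A. ∎

**Remark.** In type $B_n$ with $n\ge3$, the hypothesis $\kappa\ne0$ in Theorem B is necessary. If $\kappa=0$ and $\lambda$ is inflated from $S_n$, the Gaudin operators are scalar. So $E(\lambda)$ is noncommutative whenever such a $\lambda$ has dimension greater than one.
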